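\documentclass[12pt]{article}
\usepackage{latexsym}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\LL}{{\mathbf L}}
\newcommand{\cons}{{\mathbf C}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\proof}{\noindent\textbf{Proof}}
\newcommand{\vs}{\vspace{12pt}}

\begin{document}

\title{Definable constructions and definable functors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Many constructions in algebra specify their output only up to isomorphism.
Such a construction is called uniformisable if a formula of set theory selects
one output for each input, and natural if the automorphisms of each input lift
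homomorphically to the output. Problem C of Hodges and Shelah \cite{hs86} asks
for a transitive model of ZFC in which every uniformisable construction is
natural. Our main result, Theorem~\ref{th:main}, supplies one, with no
restriction on the structures or on the parameters. It gives more: in this
model \emph{a construction is uniformisable if and only if it is carried out
by a definable functor on isomorphisms}, and the functor needs no new
parameters. The method also shows that a $\Sigma_2$ construction which is
provably uniformisable in ZFC is provably functorial (Theorem~\ref{th:prov}).

The preprint \cite{hs01} states as its Theorem 4 that there is a model in which
all uniformisable constructions are \emph{weakly} natural, and it leaves
Problem C open. The published version \cite{hs19} restricts the parameters.
Asgharzadeh, Golshani and Shelah \cite{ags} return to the unrestricted
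statement, again with weak naturality as the conclusion. By a group-theoretic
reduction to the weak case they also show that, given one non-natural
construction and one cardinal $\chi$, it can be forced that the construction
has no uniformisation with parameters of hereditary size less than $\chi$.

Both of the unrestricted arguments use backward Easton iterations. In section
\ref{se:ga} we find an obstruction to that approach: after such an iteration
over the constructible universe, \emph{every} construction is uniformisable.
So we take nothing from those arguments on trust, and our model is an Easton
product. For the main theorem the reader needs only Lemma~\ref{le:approx} from
section \ref{se:ga}.

\section{Constructions and operations} \label{se:def}

The terminology comes from \cite{hs01}. Let $L^- \subseteq L$ be first-order
languages and $P$ a unary relation symbol in $L \setminus L^-$. If $B$ is an
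$L$-structure in which $P$ picks out an $L^-$-substructure, we call that
substructure $B^-$. A \emph{construction} $\cons$ is given by a class of such
structures $B$, its \emph{graph}, which is definable with parameters and closed
under isomorphism. We require that for $B_1, B_2$ in the graph, each
isomorphism $B_1^- \to B_2^-$ extends to an isomorphism $B_1 \to B_2$. The
structures $B^-$ form the \emph{domain} of $\cons$, and $\cons$ is \emph{small}
if they fall into a set of isomorphism types. (In \cite{hs01} only the domain
has to be closed under isomorphism. Closing the graph preserves
uniformisability and has no effect on naturality.)

An \emph{operation} is a definable class function $F$ on an isomorphism-closed
class of $L^-$-structures, such that each $F(A)$ is an $L$-structure with
$F(A)^- = A$. It is \emph{$X$-definable} if $F$, $L$, $L^-$ and $P$ can be
defined with parameters from the set $X$. It is \emph{bounded} if for each $A$
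some cardinal bounds $|F(A')|$ for all $A' \cong A$.

A \emph{uniformisation} of $\cons$ is an operation on the domain of $\cons$
with values in the graph. Uniformisations are bounded, since they take
isomorphic structures to isomorphic structures. We call $\cons$
\emph{$X$-uniformisable} if it has an $X$-definable uniformisation, and
\emph{uniformisable} if this holds for some $X$.

\section{Splittings and functors} \label{se:fun}

For $B$ in the graph of $\cons$, restriction is a surjective homomorphism
$\nu_B : \Aut(B) \to \Aut(B^-)$. The construction is \emph{natural} if each
$\nu_B$ splits, that is, if some subgroup of $\Aut(B)$ is mapped onto
$\Aut(B^-)$ with trivial kernel. It is \emph{weakly natural}, in the sense of
\cite{hs01}, if the same holds with `commutative' in place of `trivial'.

Naturality concerns one structure at a time, and says nothing about how the
splittings are to be found. Here is the global notion. A \emph{functor} is an
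operation $\Phi$ together with a definable assignment of an isomorphism
$\Phi(h) : \Phi(A) \to \Phi(A')$ to each isomorphism $h : A \to A'$ in its
domain, such that $\Phi(h)$ extends $h$ and $\Phi(h'h) = \Phi(h')\Phi(h)$. We
call $\cons$ \emph{$X$-functorial} if it is uniformised by a functor which is
$X$-definable both on structures and on isomorphisms.

\begin{lemma} \label{le:easy}
An $X$-functorial construction is $X$-uniformisable and natural.
\end{lemma}

\proof. The map $h \mapsto \Phi(h)$ splits $\nu_{\Phi(A)}$, and each $B$ in the
graph is isomorphic to $\Phi(B^-)$. $\Box$
\vs

\textbf{Example 1}. Let $\zeta$ be a primitive fifth root of unity, and let the
graph consist of the copies of the field $\Q(\zeta)$, with $P$ picking out
$\Q(\sqrt5)$. The restriction map is $\Z/4\Z \to \Z/2\Z$. This construction is
weakly natural but not natural.
\vs

\textbf{Example 2}. Algebraic closure is not natural, since by Example 1 no
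involution of the field of algebraic numbers moves $\sqrt5$. Divisible hull is
not natural either. The group $\Z/9\Z$ has an automorphism of order $3$, whereas
the automorphism group of its hull is the group of $3$-adic units, which has no
element of order $3$.
\vs

\textbf{Example 3}. In passing from a uniformisation to a functor we must be
allowed to change the chosen structures. Consider the construction which adds
to a nonempty well-ordering $A$ a pure set of size $|A|$. If the first element
of $A$ is a set $z$ of size $|A|$, let $F(A)$ add $\{A\} \times z$; otherwise
let it add $\{A\} \times |A|$. From any nonempty set $z$ we can define a
well-ordering $A_z$ of type $|z|$ with first element $z$. If $F$ itself
extended to a functor, the isomorphism $|z| \to A_z$ would yield a bijection
$|z| \to z$. Then we would have definable global choice, and every construction
would be uniformisable.

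\section{Uniformisability under the Ground Axiom} \label{se:ga}

We begin with the well-known approximation property of small forcing.

\begin{lemma} \label{le:approx}
Let $U$ be a transitive model of ZFC, and $U[g]$ a generic extension by a
forcing of size at most $\delta$ in $U$. Let $a \in U[g]$ be a set of ordinals
such that $a \cap u \in U$ whenever $u$ is in $U$ a set of at most $\delta$
ordinals. Then $a \in U$.
\end{lemma}

\proof. Take a name $\dot a$. In $U$, for each condition that leaves some
statement $\xi \in \dot a$ undecided, choose one such $\xi$; let $u$ be the set
of chosen ordinals. Some condition in $g$ decides $\dot a \cap u$, and so it
decides every statement $\xi \in \dot a$. $\Box$
\vs

The \emph{Ground Axiom} of Hamkins and Reitz \cite{re} says that the universe
is not a set-generic extension of a proper inner model of ZFC.

\begin{theorem} \label{th:ga}
Assume that the Ground Axiom holds and $0^\sharp$ does not exist. Then every
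construction is uniformisable.
\end{theorem}

The Ground Axiom enters through the next lemma. Its proof combines
Vop\v{e}nka's theorem with the argument of Hamkins for the uniqueness of ground
models (see \cite{ha}, \cite{la}).

\begin{lemma} \label{le:small}
Assume the Ground Axiom, and let $\delta$ be an infinite cardinal. Then for all
large enough $\kappa = \beth_\kappa$: if $Z$ is a nonempty set of at most
$\delta$ well-orderings of $V_\kappa$, some well-ordering of $V_\kappa$ is
ordinal definable from $Z$.
\end{lemma}

\proof. Put $\rho = (2^\delta)^+$, and suppose $Z$ is a counterexample at
$\kappa > \rho$. Let $U$ be the inner model of sets hereditarily ordinal
definable from the single parameter $Z$; then $V_\kappa \not\subseteq U$. The
algebra of those subsets of $Z$ that are ordinal definable from $Z$ has a
canonical copy $\BB \in U$ on an ordinal below $\rho$. Fix $z \in Z$. As in
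Vop\v{e}nka's theorem (\cite{je} Theorem 15.46), the subsets containing $z$ give
a $U$-generic ultrafilter $g$ on $\BB$, and $U[g]$ contains each set of
ordinals that is ordinal definable from $Z$ and $z$. One such set codes
$V_\kappa$, so $V_\kappa \subseteq U[g]$.

If there are counterexamples at arbitrarily large $\kappa$, then one triple
$(\BB, g, {\mathcal P}(\rho^+) \cap U)$ occurs at arbitrarily large $\kappa$.
Let $U, U'$ give this triple at $\kappa \leq \kappa'$. We claim that
$U \cap V_\kappa = U' \cap V_\kappa$.

Fix $\alpha < \kappa$, and call a subset of $\alpha$ short if its size is less
than $\rho$. Each short set is covered by a short set in $U$, and by one in
$U'$. So any short $u \in U$ begins an increasing $\rho$-chain of short sets
which lie cofinally often in $U$ and cofinally often in $U'$. By
Lemma~\ref{le:approx} the union $v$ of the chain is in $U \cap U'$. Its order
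type is below $\rho^+$, and $U, U'$ have the same subsets of $\rho^+$; so
$u \in U'$. By symmetry $U, U'$ have the same short sets, and by
Lemma~\ref{le:approx} they have the same subsets of $\alpha$. The claim follows
by coding.

Let $U^*$ be the union of the sets $U \cap V_\kappa$ belonging to our triple.
By the claim it is transitive, almost universal and closed under the G\"odel
operations, and it contains a well-ordering of each of its members. So it is an
inner model of ZFC, different from $V$. But $g$ is generic over $U^*$ and every
set of ordinals has a name in $U^*$, so that $V = U^*[g]$. This contradicts the
Ground Axiom. $\Box$
\vs

\noindent\textbf{Proof of Theorem \ref{th:ga}}. Fix a well-ordering $w$ of
${\mathcal P}({\mathcal P}(\omega_1))$. Every definition below is uniform in
$w$, the parameters of the construction, and a given structure $A$ in its
domain. Let $\kappa_0$ be the least $\beth$-fixed point such that
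$V_{\kappa_0}$ contains some $B$ in the graph with $B^- = A$. For
$i < \omega_1$ let $\kappa_{i+1}$ be the least $\beth$-fixed point above
$\kappa_i$ with the property in Lemma~\ref{le:small} for $\delta = \kappa_i$,
and take suprema at limits. Put $\mu = \sup_{i<\omega_1} \kappa_i$, and let
$\mathcal X$ be the set of well-orderings of $V_\mu$.

\emph{Step 1. A sequence $(x_i : i < \omega_1)$, where $x_i$ well-orders
$V_{\kappa_{i+1}}$, defines a well-ordering of $V_{\mu+1}$ which is unaffected
by changing boundedly many $x_i$.}

We use the ranks of Galvin and Hajnal \cite{gh} in the manner of Shelah
\cite{sh}. For unbounded $S \subseteq \omega_1$ and $f : \omega_1 \to \mu$, let
$\|f\|_S$ be the rank of $f$ in the well-founded relation `$f'(i) < f(i)$ for
all large $i \in S$'. Write $\|f\|$ when $S = \omega_1$. For disjoint unbounded
$S, T$ we have $\|f\|_{S \cup T} = \min(\|f\|_S, \|f\|_T)$, by induction on
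ranks, since functions on $S$ and on $T$ can be glued. Give $f$ the label
\[ \big(\|f\|,\ \{S : \|f\|_S = \|f\|\}\big). \]
Suppose $f, f'$ have the same label but differ at all large $i$. Then one of
$\{i : f(i) < f'(i)\}$ and $\{i : f'(i) < f(i)\}$ is an unbounded set $S$ with
$\|f\|_S = \|f\|$. Hence $\|f\|_S = \|f'\|_S$, which is absurd.

For $a \subseteq V_\mu$ let $f_a(i)$ be the position of $a \cap V_{\kappa_i}$ in
$x_i$. We have just seen that distinct sets $a$ get distinct labels, and the
labels are well-ordered with the help of $w$. This completes Step 1.

In particular each $x \in \mathcal X$ defines a well-ordering $<_x$ of
$V_{\mu+1}$. So the inner model of sets hereditarily ordinal definable from $w$
and $x$ includes $V_{\mu+1}$. It satisfies $2^\mu = \mu^+$, because by Jensen's
covering theorem the singular cardinal hypothesis holds in the absence of
$0^\sharp$ (\cite{je} Chapter 18). Thus $x$ also defines a bijection
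$e_x : \mu^+ \to \mathcal X$.

\emph{Step 2. We can define an element $s(Y) \in Y$ for each nonempty
$Y \subseteq \mathcal X$ of size at most $\mu$.}

For $y \in Y$ let $h_y$ be the $<_y$-first surjection $\mu \to Y$, surjections
being coded as subsets of $V_\mu$. For $x \in Y$ let $Y^x_i$ be the closure of
$\{x\}$ under the maps $y \mapsto h_y(\xi)$ with $\xi < \kappa_i$. Then
$|Y^x_i| \leq \kappa_i$, and for $x, x' \in Y$ we have $Y^x_i = Y^{x'}_i$ for
all large $i$. Let $Z_i$ be the set of restrictions to $V_{\kappa_{i+1}}$ of
members of $Y^x_i$, and let $x_i$ be the first well-ordering of
$V_{\kappa_{i+1}}$ that is ordinal definable from $Z_i$. Step 1 gives a
well-ordering of $V_{\mu+1}$ independent of $x$. Let $s(Y)$ be the first
element of $Y$ in it.

\emph{Step 3. We define a structure over $A$.}

For $x, y \in \mathcal X$ let $B_x$ be the $x$-first $B$ in the graph with
$B^- = A$, and $i_{xy}$ the $x$-first isomorphism $B_y \to B_x$ over $A$. We
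shall replace these by isomorphisms $j_{xy}$ over $A$ with
$j_{xy}j_{yz} = j_{xz}$.

Call a nonempty $Y \subseteq \mathcal X$ a \emph{block of level}
$\alpha < \mu^+$ if $Y = \{e_x(\xi) : \xi < \alpha\}$ for every $x \in Y$. Two
blocks that meet are nested. A closure argument of length $\omega$ puts any
finite subset of $\mathcal X$ inside a block.

We define $j$ on each block $Y$ by induction on level, extending its values on
the smaller blocks inside $Y$. Call two elements of $Y$ equivalent if they are
equal or lie in a common smaller block. As blocks that meet are nested, this is
an equivalence relation, and $j$ is already defined coherently on each class
(with $j_{xx}$ the identity). For $x \in Y$ let $x'$ be the element that $s$
chooses from the class of $x$, and put
\[ k_x = i_{s(Y)x'}\, j_{x'x}, \qquad j_{xy} = k_x^{-1}k_y. \]
This is coherent on $Y$, and it agrees with the old values on each class.

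Now $j$ is defined on all of $\mathcal X$. The families
$(b_x : x \in \mathcal X)$ with $b_x = j_{xy}(b_y)$ for all $x, y$ form a
structure isomorphic to each $B_x$. Rename the constant family with value
$a \in A$ as $a$, and each other family $b$ as $\langle A, b \rangle$. The
result is the value at $A$ of a uniformisation. $\Box$
\vs

We write $\LL$ for the constructible universe. A forcing is
\emph{${\leq}\delta$-closed} if descending sequences of length at most $\delta$
have lower bounds.

\begin{corollary} \label{co:iter}
Let $N \models {\rm ZFC}$ be obtained from a model of $V = \LL$ by a proper
class iteration of set forcings, with new sets added at arbitrarily late
stages. Suppose that for arbitrarily large cardinals $\delta$ the iteration
factors as a forcing of size at most $\delta$ followed by a
${\leq}\delta$-closed one. Then in $N$ every construction is uniformisable.
\end{corollary}

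\proof. Each set in $N$ is set-generic over $\LL$, so there is no $0^\sharp$.
For the Ground Axiom we adapt an argument of Hamkins, Reitz and Woodin
\cite{hrw}. Suppose $N = U[h]$, where $h$ is generic for an atomless forcing
$Q \in U$ whose domain is an ordinal. Factor the iteration at some $\delta$
above this ordinal, and let $N_1 = \LL[G_1]$ be the extension by the first
factor, with $G_1 \subseteq \delta$. Let $a \in U$ be a subset of $\delta$
coding $Q$ and a $Q$-name for $G_1$. By closure $a, h \in N_1$, and so
$N_1 = \LL[a][h]$. Since $h$ is generic over $U \supseteq \LL[a]$, each set of
ordinals in $U \cap N_1$ is in $\LL[a]$.

Let $b \in U$ be a set of ordinals. If $u$ is in $\LL[a]$ a set of at most
$\delta$ ordinals, then $b \cap u$ is in $U \cap N_1$, hence in $\LL[a]$. By
Hamkins \cite{ha} Lemma 13, the conclusion of Lemma~\ref{le:approx} also holds
for a nontrivial forcing of size at most $\delta$ followed by a
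${\leq}\delta$-closed one. Applying this to a stage of the iteration that
contains $b$, we get $b \in \LL[a]$. So $U = \LL[a]$ and $N = N_1$, a
contradiction. $\Box$
\vs

The iteration in \cite{hs01} factors in this way, by Lemmas 6 and 7 of that
paper. So the proof of Theorem 4 given there, which allows any ground model of
GCH, cannot be right as it stands. The same difficulty faces any backward
Easton iteration with the usual factorisation, and this is the kind of forcing
used in \cite{ags}. The statement of that theorem is nevertheless true, as we
now see.

\section{The model} \label{se:model}

\begin{theorem} \label{th:main}
Every countable transitive model $M$ of ZFC + GCH has a class-generic extension
$N$, a model of ZFC + GCH with the same cofinalities, in which
\begin{enumerate}
\item[(a)] every uniformisable construction is natural.
\end{enumerate}
If $M$ satisfies $V = \LL$, then the following also hold in $N$ for every set
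$X$.
\begin{enumerate}
\item[(b)] A construction is $X$-uniformisable if and only if it is
$X$-functorial.
\item[(c)] For each bounded $X$-definable operation $F$ there is an
$X$-definable functor $\Phi$ with the same domain, such that each $\Phi(A)$ is
isomorphic to $F(A')$ for some $A' \cong A$.
\end{enumerate}
\end{theorem}

The proof runs to the end of section \ref{se:functor}. We shall prove (c) for
every $M$, allowing a predicate for $M$ in the definition of $\Phi$. Then (a)
follows as in Lemma~\ref{le:easy}. If $M$ satisfies $V = \LL$ the predicate is
definable, and we get (c) and (b) as stated.

As in \cite{hs01}, we apply $F$ to a generic copy of $A$ and study the effect
of automorphisms of the forcing. Easton products were used by Friedman
\cite{fr} for a weaker notion of naturalness. A product has the advantage that
any one factor can be added last. Its drawback is that automorphisms of $A$
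which are not in $M$ do not act on that factor; section \ref{se:copies} deals
with this.

Work in $M$. Write $\Alt(\alpha)$ for the group of even permutations of
$\alpha$ with finite support; it is simple when $\alpha$ is infinite. Let $R$
be the class of cardinals $\lambda^{+++}$ with $\lambda$ an infinite limit
cardinal. For $\kappa \in R$ let $\PP_\kappa$ be the set of partial maps
\[ p : \Alt(\kappa) \times \Alt(\kappa^+) \times \kappa \times \kappa \to 2 \]
of size less than $\kappa$, with $p \leq q$ when $p \supseteq q$. This is the
usual forcing for adding $\kappa^+$ Cohen subsets of $\kappa$. Let $G$ be
$M$-generic for the Easton product of the $\PP_\kappa$, and put $N = M[G]$.
Subscripts such as ${<}\kappa$ and ${>}\kappa$ indicate subproducts.

We use the standard facts on Easton products (\cite{je} Theorem 15.18 and its
proof, and Lemma 15.19). The model $N$ satisfies ZFC, even with a predicate for
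$M$. Cofinalities and GCH are preserved. For $\kappa \in R$, each sequence of
ordinals of length less than $\kappa$ in $N$ lies in $M[G_{<\kappa}]$. Also
$M[G_{>\kappa}]$ is a model of ZFC with no new $\kappa^+$-sequences of
ordinals. Note that for $\kappa = \lambda^{+++}$ we have
$|\PP_{<\kappa}| \leq \lambda^+$ and $|\PP_{\leq\kappa}| = \kappa^+$. Put
\[ W_\kappa = M[G_{>\kappa}][G_{<\kappa}], \]
so that $N = W_\kappa[G_\kappa]$ is a $\PP_\kappa$-generic extension of
$W_\kappa$.

\begin{lemma} \label{le:W}
Let $\kappa \in R$.
\begin{enumerate}
\item[(a)] In $N$, every set of hereditary size less than $\kappa$, and every
subset of $W_\kappa$ of size less than $\kappa$, belongs to $W_\kappa$.
\item[(b)] In $W_\kappa$, $\PP_\kappa$ has the $\kappa^+$-chain condition.
\item[(c)] $W_\kappa$ is definable in $(N, \in, M)$, uniformly from $\kappa$.
\end{enumerate}
\end{lemma}

\proof. Part (a) follows by coding from the fact about sequences of length less
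than $\kappa$. Since $\kappa^{<\kappa} = \kappa$ in $N$, the $\Delta$-system
lemma shows that $\PP_\kappa$ has no antichain of size $\kappa^+$ even in $N$.
This gives (b).

By Lemma~\ref{le:approx} for the forcing $\PP_{\leq\kappa}$, a set of ordinals
$a \in N$ lies in $M[G_{>\kappa}]$ if and only if $a \cap u \in M$ for every set
$u \in M$ of at most $\kappa^+$ ordinals. The model $W_\kappa$ is the union of
the classes $\LL[a,b]$, where $a$ is such a set and $b$ is a bounded subset of
$\kappa$ in $N$. This gives (c). $\Box$

\section{Invariant names} \label{se:inv}

Fix $\kappa \in R$. We put
\[ W = W_\kappa, \quad \PP = \PP_\kappa, \quad \theta = \kappa^+, \quad
\Gamma = \Alt(\kappa), \quad \Delta = \Alt(\theta), \]
and we let $\Pi$ be the group of those permutations of $\kappa$ that lie in
$M$. In this section we work in $W$. Names are $\PP$-names, and `forced' means
forced by the empty condition. We identify names that are forced to be equal,
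using Scott's trick.

The groups $\Gamma$ and $\Delta$ act on $\Gamma \times \Delta \times \kappa
\times \kappa$ by left translation of the first and second coordinates
respectively, and $\Pi$ acts on the third coordinate. This gives three
commuting actions on $\PP$ and on names. Since $\Gamma$ acts freely, for any
conditions $p, q$,
\begin{equation} \label{eq:mix}
\gamma p \mbox{ and } q \mbox{ have disjoint domains for all but fewer than }
\kappa \mbox{ elements } \gamma \in \Gamma.
\end{equation}
Hence the empty condition decides every statement whose parameters are
$\Gamma$-invariant names. We refer to this as \emph{homogeneity}. In
particular, by Lemma~\ref{le:W}(a) it is forced that no bounded subsets of
$\kappa$ are added.

Let $K$ be a group. The names forced to be elements of $\check K$ form a group
$K^*$ containing $K$, on which $\Gamma \times \Delta$ acts by automorphisms.
For $J \subseteq \Delta$ in $M$, let $p|J$ be the restriction of $p$ to
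$\Gamma \times J \times \kappa \times \kappa$, and let $\PP|J$ be the set of
these restrictions. Let $K_J$ be the set of $v \in K^*$ such that for all
$p \in \PP$ and $k \in K$,
\[ p \Vdash v = k \quad \mbox{implies} \quad p|J \Vdash v = k. \]
Equivalently, each condition in $\PP|J$ has an extension in $\PP|J$ that
decides $v$. So $K_J$ is a subgroup of $K^*$ which increases with $J$. We have
$\gamma K_J = K_J$ for $\gamma \in \Gamma$ and $\delta K_J = K_{\delta J}$ for
$\delta \in \Delta$. By the $\theta$-chain condition, each $v \in K^*$ lies in
$K_{\Alt(\alpha)}$ for some $\alpha < \theta$.

The next two lemmas are a forcing analogue of Popa's cocycle superrigidity for
Bernoulli actions of product groups \cite{po}, which suggested the use of two
commuting groups. No result from ergodic theory is needed.

\begin{lemma} \label{le:support}
If $v \in K^*$ and $\gamma v \in K_J\, v\, K_J$ for all $\gamma \in \Gamma$,
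then $v \in K_J$.
\end{lemma}

\proof. Otherwise there are conditions $p, p'$ with $p|J = p'|J$ which force
different values $k, k'$ for $v$. By (\ref{eq:mix}) choose $\gamma$ so that the
domain of $\gamma p$ misses those of $p$ and $p'$. Write $\gamma v = avb$ with
$a, b \in K_J$. Extend $(p \cup \gamma p)|J$ to some $r \in \PP|J$ which forces
values $a_0, b_0$ for $a, b$. Both $r \cup p \cup \gamma p$ and
$r \cup p' \cup \gamma p$ are conditions, and both force $\gamma v = k$. Hence
$a_0kb_0 = k = a_0k'b_0$, a contradiction. $\Box$

\begin{lemma} \label{le:cocycle}
Suppose $|K| < \kappa$, and $c : \Gamma \times \Delta \to K^*$ satisfies the
cocycle identity $c(\sigma\tau) = c(\sigma) \cdot \sigma c(\tau)$. Then there
is $a \in K^*$ such that $c(\gamma) \cdot \gamma a = a$ for all
$\gamma \in \Gamma$.
\end{lemma}

\proof. Since $\theta$ is regular and $|\Gamma| < \theta$, there is a subgroup
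$J = \Alt(\alpha)$ of $\Delta$, with $\alpha < \theta$, such that
$c(\gamma) \in K_J$ for all $\gamma \in \Gamma$. As $\Gamma$ and $\Delta$
commute,
\begin{equation} \label{eq:comm}
c(\gamma) \cdot \gamma c(\delta) = c(\delta) \cdot \delta c(\gamma)
\qquad (\gamma \in \Gamma,\ \delta \in \Delta).
\end{equation}
So by Lemma~\ref{le:support}, $c(\delta) \in K_{J \cup \delta J}$ for every
$\delta \in \Delta$.

Choose $\delta, \eta \in \Delta$ so that the cosets $J_0 = J$,
$J_1 = \delta J$, $J_2 = \delta\eta J$ are distinct, and hence disjoint. Put
$v = c(\delta)$ and $w = c(\delta\eta)$. Then
\[ v \in K_{J_0 \cup J_1}, \qquad w \in K_{J_0 \cup J_2}, \qquad
v^{-1}w = \delta c(\eta) \in K_{J_1 \cup J_2}. \]
Take $q \in \PP|J_1$, $r \in \PP|J_2$ and $k_0 \in K$ with
$q \cup r \Vdash w = vk_0$.

We claim that $q \Vdash v = a$ for some $a \in K_{J_0}$. For a dense open set
of $p \in \PP|J_0$ there is $q' \leq q$ in $\PP|J_1$ such that $p \cup q'$
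forces a value $k_p$ for $v$. This value does not depend on $q'$. Indeed, fix
an extension $s \in \PP|(J_0 \cup J_2)$ of $p \cup r$ which forces a value $k$
for $w$; then $s \cup q'$ is a condition, so $k_p = kk_0^{-1}$. It follows that
$k_{p'} = k_p$ when $p' \leq p$. So there is $a \in K_{J_0}$ such that each of
these $p$ forces $a = k_p$, and the claim follows.

Put $d(\gamma) = a^{-1} \cdot c(\gamma) \cdot \gamma a$ for
$\gamma \in \Gamma$. Then $d(\gamma) \in K_{J_0}$, and $d$ satisfies the
cocycle identity. Suppose $\gamma q$ is compatible with $q$. The condition
$q \cup \gamma q$ forces $v = a$ and $\gamma v = \gamma a$, so by
(\ref{eq:comm}) it forces $d(\gamma) = \delta c(\gamma)$. But
$\delta c(\gamma) \in K_{J_1}$, so some condition in $\PP|J_1$ decides
$d(\gamma)$. Its restriction to $J_0$ is empty and still decides $d(\gamma)$.
Thus $d(\gamma) \in K$.

The set of $\gamma$ with $d(\gamma) \in K$ is closed under products, and by
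(\ref{eq:mix}) it omits fewer than $\kappa$ elements of $\Gamma$. So it is the
whole of $\Gamma$, and $d : \Gamma \to K$ is a homomorphism. Since $\Gamma$ is
simple and larger than $K$, $d$ is trivial. $\Box$

\begin{lemma} \label{le:names}
Let $\mu$ be an infinite cardinal with $2^\mu < \kappa$. Let $\dot S$ be a
name, invariant under $\Gamma \times \Delta$, which is forced to have size at
most $\mu$. Then the $\Gamma$-invariant names forced to lie in $\dot S$ form a
set $I(\dot S)$, and it is forced that evaluation is a bijection from
$I(\dot S)$ onto $\dot S$.
\end{lemma}

\proof. By homogeneity the size of $\dot S$ is forced to be some fixed
$\mu' \leq \mu$. Let $\dot\varepsilon$ name a bijection $\mu' \to \dot S$. Let
$K$ be the symmetric group on $\mu'$; it has size less than $\kappa$, and the
forcing adds nothing to it. So
$c(\sigma) = \dot\varepsilon^{-1} \circ \sigma\dot\varepsilon$ defines a
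cocycle $\Gamma \times \Delta \to K^*$. With $a$ as in Lemma~\ref{le:cocycle},
\[ \gamma(\dot\varepsilon \circ a) = \dot\varepsilon \circ c(\gamma) \circ
\gamma a = \dot\varepsilon \circ a \qquad (\gamma \in \Gamma). \]
Hence the names $(\dot\varepsilon \circ a)(\check\xi)$ for $\xi < \mu'$ are
$\Gamma$-invariant, and they are forced to list $\dot S$ without repetition. By
homogeneity, any $\Gamma$-invariant name for an element of $\dot S$ is forced
to equal one particular name in the list. $\Box$

\section{The generic copies of $A$} \label{se:copies}

We need a $\Pi$-set on which $\Pi$ can imitate permutations that are not in
$M$. Its elements will be germs of functions along a generic filter for
$\PP_{<\kappa}$. For the sake of definability we treat all such filters alike.

Let $\BB$ be the Boolean completion of $\PP_{<\kappa}$ in $M$, and $\BB^+$ its
set of nonzero elements. By the choice of $R$, $|\BB| < \kappa$. Let
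$\mathcal G$ be the set of $M$-generic ultrafilters $g \in N$ on $\BB$ such that
$M[g]$ contains all the bounded subsets of $\kappa$ in $N$; equivalently,
$M[g] = M[G_{<\kappa}]$. We use two facts.
\begin{enumerate}
\item[(i)] For any $g, g' \in \mathcal G$ there is an automorphism
$\sigma \in M$ of $\BB$ with $\sigma g = g'$. This is the theorem of
Vop\v{e}nka and H\'ajek, that generic ultrafilters on a complete Boolean
algebra which give the same extension are conjugate by an automorphism in the
ground model (\cite{gr} \S3.5).
\item[(ii)] If $\sigma \in M$ is an automorphism of $\BB$ with
$\sigma g = g \in \mathcal G$, then $\sigma$ is the identity below some
$b \in g$. Indeed $b = \bigwedge_{q \in \BB}(q \leftrightarrow \sigma q)$ is in
$g$ by genericity, and for $q \leq b$ we have both $q \leq \sigma q$ and
$q \leq \sigma^{-1}q$.
\end{enumerate}

Consider pairs $(g,f)$ with $g \in \mathcal G$ and $f : \BB^+ \to \kappa$ in
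$M$. Put $(g,f) \sim (g',f')$ if there are an automorphism $\sigma \in M$ of
$\BB$ and an element $b \in g$ such that
\[ \sigma g = g' \quad \mbox{and} \quad f'(\sigma q) = f(q) \mbox{ whenever }
0 < q \leq b. \]
This is an equivalence relation. Let $\Omega$ be the set of its classes
$[g,f]$, with $\Pi$ acting by $\pi[g,f] = [g,\pi f]$. By (i), $\mathcal G$ is in
$M[G_{<\kappa}]$; so $\Omega$ and this action are in $W$. By (ii),
$[g,f] = [g,f']$ if and only if $f$ and $f'$ agree below some element of $g$.

Let $A \in N$ be a set of cardinality $\chi < \kappa$. Let $E(A)$ be the set of
all maps $e_{g,f,t} : A \to \Omega$ given by
\[ e_{g,f,t}(a) = [g, f(-,t(a))], \]
where $g \in \mathcal G$, $f : \BB^+ \times \chi \to \kappa$ is an injection in
$M$, and $t : A \to \chi$ is a bijection in $N$. These maps are injective.

\begin{lemma} \label{le:orbit}
In $N$:
\begin{enumerate}
\item[(a)] if $h : A \to A'$ is a bijection and $e \in E(A')$, then
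$eh \in E(A)$;
\item[(b)] $\Pi$ acts transitively on $E(A)$ by composition;
\item[(c)] the stabiliser in $\Pi$ of any $e \in E(A)$ has no nontrivial
homomorphism to a group of size less than $\kappa$.
\end{enumerate}
\end{lemma}

\proof. For (a), $e_{g,f,t}\,h = e_{g,f,th}$.

For (b), note first that $\pi e_{g,f,t} = e_{g,\pi f,t}$. Any two of our
injections $f$ differ by an element of $\Pi$, as their ranges have size less
than $\kappa$. So it suffices to show that a change in $g$ or in $t$ can be
absorbed into $f$. For $g$ we use (i): if $f'(\sigma q,\xi) = f(q,\xi)$ for all
$q, \xi$, then $e_{g,f,t} = e_{\sigma g,f',t}$.

Now replace $t$ by $ht$, where $h \in N$ is a permutation of $\chi$. Then
$h \in M[g]$, so $h$ has a $\BB$-name $\dot h \in M$ which is a permutation of
$\chi$ with Boolean value $1$. In $M$ put
\[ f'(q,\xi) = f(q,\eta) \quad \mbox{whenever} \quad
q \Vdash_\BB \dot h(\check\xi) = \check\eta. \]
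This partial map is injective. Extend it in $M$ to an injection
$f' : \BB^+ \times \chi \to \kappa$. For each $\xi$ some $b \in g$ decides
$\dot h(\check\xi)$, and then $f'(-,\xi)$ agrees with $f(-,h(\xi))$ below $b$.
So $e_{g,f,ht} = e_{g,f',t}$.

For (c), consider first a homomorphism from $\Pi$ itself to a group of size
less than $\kappa$. By the regular representation of a group of size $\kappa$
in $M$, $\Pi$ has a subgroup of size $\kappa$ whose nontrivial elements move
every point. One of these elements is in the kernel. By Baer's theorem
\cite{ba}, a permutation of $\kappa$ that moves $\kappa$ points lies in no
proper normal subgroup of the symmetric group. Applying this in $M$, we see that
every element of $\Pi$ is a finite product of conjugates of our element and its
inverse. So the homomorphism is trivial.

Now suppose $\pi$ fixes $e = e_{g,f,t}$. Let $Y$ be the set of fixed points of
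$\pi$ in the range of $f$; then $Y \in M$ and $|Y| < \kappa$. For each
$\xi < \chi$ there is $b \in g$ such that $f(q,\xi) \in Y$ whenever
$0 < q \leq b$. Hence the pointwise stabiliser of $Y$ in $\Pi$ fixes $e$. It
contains $\pi$ and is isomorphic to $\Pi$. So the stabiliser of $e$ is a union
of copies of $\Pi$, and (c) follows. $\Box$
\vs

Next we represent the points of $\Omega$ by $\PP$-names in $W$. Let
$\dot x_{\gamma\delta i}$ name the set of $\xi < \kappa$ such that the generic
function takes the value $1$ at $(\gamma,\delta,i,\xi)$. Let $\dot u_i$ name the
set $\{\dot x_{\gamma\delta i} : \gamma \in \Gamma, \delta \in \Delta\}$, and
$\dot u$ the sequence $(\dot u_i : i < \kappa)$. Then $\dot u$ is invariant
under $\Gamma \times \Delta$, and $\pi\dot u$ names
$(\dot u_{\pi i} : i < \kappa)$. The $\dot u_i$ are forced to be distinct, so
$\pi\dot u \neq \dot u$ is forced for $\pi \neq 1$. For $z \in \Omega$ let $z^*$
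be the canonical name for the set
\[ \{ \langle \pi\dot u, (\pi^{-1}z)^\vee \rangle : \pi \in \Pi \}. \]

\begin{lemma} \label{le:star}
The names $z^*$ are invariant under $\Gamma \times \Delta$ and are forced to be
distinct. Also $\rho(z^*) = (\rho z)^*$ for all $\rho \in \Pi$.
\end{lemma}

\proof. Invariance holds because the actions commute. The only pair in $z^*$
with first term $\dot u$ has second term $\check z$, which gives distinctness.
For the last statement substitute $\pi' = \rho\pi$. $\Box$
\vs

If $D \in W$ is a structure whose elements lie in $\Omega$, let $D^*$ name the
copy of $D$ under $z \mapsto z^*$. This name is invariant under
$\Gamma \times \Delta$. Moreover $\pi(D^*) = (\pi D)^*$ for $\pi \in \Pi$, where
$\pi D$ is the copy of $D$ under $z \mapsto \pi z$.

\section{The functor} \label{se:functor}

Let $F$ be a bounded operation in $N$, defined by a formula
$\phi(x,y,\bar c)$, where $\bar c$ includes the parameters needed for the
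languages. Let $A$ be in its domain. Let $\mu$ be the least infinite cardinal
that bounds $|F(A')|$ for all $A' \cong A$. Let $\kappa$ be the least element of
$R$ such that $2^\mu < \kappa$ and $\bar c, L$ have hereditary size less than
$\kappa$. These cardinals depend only on the isomorphism type of $A$. We use the
notation of the last two sections for this $\kappa$.

For $e \in E(A)$ let $eA$ be the copy of $A$ under $e$. By
Lemma~\ref{le:W}(a), $D = eA$ lies in $W$, as do $\bar c$ and the languages.
The following statement is true in $N = W[G_\kappa]$:
\begin{quote}
for each $A' \cong D$ there is a unique $B$ with $\phi(A',B,\bar c)$, and this
$B$ is an $L$-structure of size at most $\mu$ with $B^- = A'$.
\end{quote}
Its parameters are in $W$, so by homogeneity it is forced. Let $\dot B_D$ name
the unique $B$ with $\phi(D^*,B,\bar c)$. By uniqueness $\dot B_D$ is invariant
under $\Gamma \times \Delta$, and $\pi\dot B_D = \dot B_{\pi D}$ for
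$\pi \in \Pi$.

Let $\Psi(D)$ be the set of $\Gamma$-invariant names for elements of
$\dot B_D$. We make it an $L$-structure. A relation holds of a tuple of names if
it is forced to hold in $\dot B_D$. Functions and constants are interpreted by
the names for their values, which are again $\Gamma$-invariant.

\begin{lemma} \label{le:psi}
\begin{enumerate}
\item[(a)] $\Psi(D)$ is isomorphic in $N$ to $F(A')$ for some $A' \cong A$.
\item[(b)] The map $z \mapsto z^*$ is an isomorphism from $D$ onto $\Psi(D)^-$.
\item[(c)] Each $\pi \in \Pi$ maps $\Psi(D)$ isomorphically onto $\Psi(\pi D)$.
\item[(d)] If $\pi e = e$, then $\pi$ is the identity on $\Psi(eA)$.
\end{enumerate}
\end{lemma}

\proof. Put $A' = D^*[G_\kappa]$. By Lemma~\ref{le:names}, evaluation at
$G_\kappa$ is a bijection $\Psi(D) \to F(A')$, and by homogeneity it is an
isomorphism. Since $F(A')^- = A'$, this proves (a) and (b). Part (c) holds
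because $\pi$ commutes with $\Gamma$ and preserves the forcing relation. By
(c) the stabiliser of $e$ acts on $\Psi(eA)$. This set has at most
$2^\mu < \kappa$ permutations, so (d) follows from Lemma~\ref{le:orbit}(c).
$\Box$
\vs

Finally we remove the dependence on $e$ by using all $e$ at once, in the spirit
of the proof of Theorem 3 of \cite{hs86}. Let $\Phi_0(A)$ be the set of
functions $y$ on $E(A)$ such that
\[ y(e) \in \Psi(eA) \quad \mbox{and} \quad y(\pi e) = \pi(y(e))
\qquad (e \in E(A),\ \pi \in \Pi). \]
By Lemmas \ref{le:orbit}(b) and \ref{le:psi}(d), for each $e$ the map
$y \mapsto y(e)$ is a bijection from $\Phi_0(A)$ onto $\Psi(eA)$. It makes
$\Phi_0(A)$ an $L$-structure, and by Lemma~\ref{le:psi}(c) this structure is
independent of $e$. For $a \in A$ put $\hat a(e) = e(a)^*$. By Lemmas
\ref{le:star} and \ref{le:psi}(b), $a \mapsto \hat a$ is an isomorphism from $A$
onto $\Phi_0(A)^-$.

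Let $h : A \to A'$ be an isomorphism. Then $A$ and $A'$ have the same $\kappa$.
For $e \in E(A')$ we have $eh \in E(A)$ and $(eh)A = eA'$. So the formula
\[ (\Phi_0(h)\,y)(e) = y(eh) \]
defines an isomorphism $\Phi_0(h) : \Phi_0(A) \to \Phi_0(A')$. It takes
$\hat a$ to $\widehat{h(a)}$, and $\Phi_0(h'h) = \Phi_0(h')\Phi_0(h)$.

Form $\Phi(A)$ from $\Phi_0(A)$ by renaming each $\hat a$ as $a$ and each other
element $y$ as $\langle A, y \rangle$, and transfer the maps $\Phi_0(h)$
accordingly. Then $\Phi(A)^- = A$, $\Phi(h)$ extends $h$, and $\Phi$ preserves
composition. By Lemma~\ref{le:psi}(a) each $\Phi(A)$ has the isomorphism type
required.

The definition of $\Phi$ does not mention $G$. It uses only $\bar c$, the class
$M$, the classes $W_\kappa$, and the forcing relation for $\PP_\kappa$ in
$W_\kappa$ for finitely many formulas. By Lemma~\ref{le:W}(c), $\Phi$ is
therefore definable in $(N, \in, M)$ from $\bar c$. Theorem~\ref{th:main} is
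proved. $\Box$

\section{Answers to questions} \label{se:answers}

Theorem~\ref{th:main}(a) answers Problem C of \cite{hs86}: Yes.

The same paper conjectured that in some model the uniformisable constructions
are exactly the natural ones. Theorem 2 of \cite{hs01}, whose proof uses no
forcing, shows that this is impossible. By Theorem~\ref{th:main}(b) the
conjecture becomes true when naturality is required to hold definably. It is
also true as it stands for small constructions.

\begin{corollary} \label{co:small}
In the model $N$ of Theorem~\ref{th:main}, a small construction is uniformisable
if and only if it is natural. No formula, even with parameters, selects in $N$
an algebraic closure for each field, or a divisible hull for each abelian group,
or a fifth cyclotomic extension for each copy of $\Q(\sqrt5)$.
\end{corollary}

\proof. By Theorem 3 of \cite{hs86}, small natural constructions are
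uniformisable with parameters in every model of ZFC. The rest is
Theorem~\ref{th:main}(a) with Examples 1 and 2. $\Box$
\vs

In practice one wants a definition to work provably, and not just in one model.
For such definitions the implication holds outright.

\begin{theorem} \label{th:prov}
Fix recursive languages $L^- \subseteq L$. Let $\psi(x)$ be a $\Sigma_2$ formula
and $\phi(x,y)$ any formula of set theory. Suppose ZFC proves that $\psi$
defines the graph of a construction $\cons$ and that $\phi$ defines a
uniformisation of $\cons$. Then there are formulas without parameters which,
provably in ZFC, define a functor uniformising $\cons$. In particular ZFC proves
that $\cons$ is natural.
\end{theorem}

\proof. We argue in ZFC. Being $\Sigma_2$, $\psi(B)$ is equivalent to a
statement `there is $\alpha$ such that $B \in V_\alpha$ and
$V_\alpha \models \psi'(B)$'. Given $A$ in the domain, take the least $\alpha$
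which serves for some $B$ with $B^- \cong A$. Put $\mu = |B| + \aleph_0$, let
$\kappa$ be the least regular cardinal above $2^\mu$ and $|V_\alpha|$, and put
$\theta = (2^{<\kappa})^+$. These depend only on the isomorphism type of $A$.

Repeat section \ref{se:inv} with $M = W = V$ and this $\theta$, letting $\PP$
consist of the partial maps $\Alt(\kappa) \times \Alt(\theta) \times \kappa
\times \kappa \to 2$ of size less than $\kappa$. This forcing has the
$\theta$-chain condition and adds no sequences of length less than $\kappa$,
which is all that section needed. In section \ref{se:copies} take
$\Omega = \kappa$, and let $E(A)$ be the set of all injections $A \to \kappa$.
Lemma~\ref{le:orbit} holds in $V$, since each stabiliser is now isomorphic to
$\Pi$.

The forcing preserves ZFC and leaves $V_\alpha$ unchanged. So it is forced that
$B$ is in the graph, and that $\phi$ assigns to $D^*$ a structure $\dot B_D$
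isomorphic to $B$. By Lemma~\ref{le:names} it is forced that $\Psi(D) \cong B$.
No new maps between these structures are added, so $\Psi(D) \cong B$ in $V$. The
rest of section \ref{se:functor} now defines, in $V$ and without parameters, a
functor with values in the graph. $\Box$
\vs

If ZFC is consistent, $\Sigma_2$ cannot be replaced by $\Pi_2$ here. The formula
`$V = \LL$ and $x$ is in the graph of Example 1' provably defines a
construction, possibly empty. The constructible well-ordering provably
uniformises it, but in $\LL$ it is not natural.

\end{document}
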